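# A short proof of Brendle's theorem on perfect sets of mutually random reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved that a dominating real followed by a random real yields a perfect set of mutually random reals over the ground model. We prove this with one union bound and the Borel–Cantelli lemma. Bartoszyński's decomposition of a null set into two small sets, on which Brendle's proof rests, is not needed.

## 1. Introduction

Let $V\subseteq W$ be transitive models of ZFC. A function $d\in\omega^\omega$ is *dominating over* $V$ if, for every $f\in\omega^\omega\cap V$, we have $f(k)<d(k)$ for all but finitely many $k$. A real is *random over* $V$ if it lies in no Borel null set coded in $V$. A set $P\subseteq 2^\omega$ is a set of *mutually random reals over* $V$ if, for all $n$ and all distinct $y_1,\dots,y_n\in P$, the real $y_n$ is random over $V[y_1,\dots,y_{n-1}]$.

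**Theorem** (Brendle [3, Theorem A]). *Let $V\subseteq W$ be models of ZFC. Suppose that $d\in W$ is dominating over $V$ and that $r$ is random over $W$. Then in $W[r]$ there is a perfect set of mutually random reals over $V$.*

**Previous work.** Bartoszyński and Judah [2, Theorem 2.7] proved the theorem without the word "mutually", using techniques from Bartoszyński's paper [1], in which every null set is covered by two so-called small sets. Brendle [3, 2.1–2.5] streamlined their argument and extended it to tuples. His is the simplest earlier proof of the theorem known to me.

A random real alone does not add a perfect set of random reals (Cichoń; see [2, Theorem 2.1]). Neither does a random real followed by a Hechler real (Brendle, Judah and Shelah [4]).

The theorem implies Mycielski's theorem [7]: given countably many null relations on $2^\omega$, there is a perfect set in which no tuple of distinct points satisfies any of them. Hirschfeldt, Jockusch and Schupp [5] prove an effective version of Mycielski's theorem, and Michalski, Rałowski and Żeberski [6] refine its two-dimensional case. Those results concern countably many null sets. Brendle's theorem concerns all null sets coded in $V$, of which there may be uncountably many in $W[r]$.

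**What is new.** The theorem is Brendle's, and so is the construction of the perfect set by attaching disjoint blocks of $r$ to the nodes of a binary tree. The contribution here is a simpler proof that this construction works. Once $n$ branches have separated, they read independent bits. The bits they share therefore cost only a *constant* factor in probability, and a constant factor is irrelevant to the Borel–Cantelli lemma. This observation removes the small sets and the estimates needed to produce them. Section 4 compares the two proofs.

## 2. Conventions

We write $\mu$ for the fair-coin measure on $2^\omega$ and on its finite powers. A *box of depth $\ell$* in $(2^\omega)^n$ is a set $[u_1]\times\dots\times[u_n]$, where the $u_i$ are binary words of length $\ell$ and $[u]$ is the set of reals extending $u$. It has measure $2^{-n\ell}$. Borel sets are reinterpreted in larger models through their codes, which preserves inclusions and measures.

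As in [3], we verify mutual randomness in its usual product form:

> For every $n\ge1$, no $n$-tuple of distinct points of $P$ lies in a Borel null subset of $(2^\omega)^n$ coded in $V$.

We recall the standard reason why this suffices. If $\bar y=(y_1,\dots,y_{n-1})$ is random over $V$, then every real of $V[\bar y]$ is the value at $\bar y$ of a Borel function coded in $V$. Applying this to codes of null $G_\delta$ sets, we see that each null subset of $2^\omega$ in $V[\bar y]$ is contained in the section $N_{\bar y}$ of a Borel set $N$, coded in $V$, all of whose sections are null. By Fubini's theorem $N$ is null, so the product form gives $y_n\notin N_{\bar y}$.

## 3. The proof

We may assume that $d(k)\ge1$ for all $k$. In $W$, fix pairwise disjoint intervals $I_s\subseteq\omega$, for $s\in2^{<\omega}$, with $|I_s|=d(|s|)$. For $z\in2^\omega$, let $z_s$ be the word that $z$ spells on $I_s$. Concatenate these words along branches:

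$$
F_z(x)=z_{x\restriction0}\;z_{x\restriction1}\;z_{x\restriction2}\cdots\qquad(x\in2^\omega).
$$

For a finite word $s$ of length $k$, put likewise $F_z(s)=z_{s\restriction0}\cdots z_{s\restriction k}$.

**Claim.** *If $N\subseteq(2^\omega)^n$ is a Borel null set coded in $V$, and $x_1,\dots,x_n\in 2^\omega\cap W[r]$ are distinct, then $(F_r(x_1),\dots,F_r(x_n))\notin N$.*

The Claim implies the theorem. Applied to the diagonal of $(2^\omega)^2$, it shows that the continuous map $F_r$ is injective. So $P=F_r[2^\omega]$ is perfect, and the Claim says that its points are mutually random over $V$.

**Proof of the Claim.**

*Step 1: cover $N$, in $V$.* There are clopen sets $C_k\subseteq(2^\omega)^n$ such that

$$
\mu(C_k)\le2^{-(n+1)k},\quad\text{and each point of $N$ lies in $C_k$ for infinitely many $k$.}\tag{1}
$$

Indeed, for each $j\ge1$ cover $N$ by countably many clopen sets of total measure at most $2^{-j}$, and merge these covers into one sequence $B_0,B_1,\dots$, keeping repetitions. Since $\sum_i\mu(B_i)\le1$, we can choose $0=i_0<i_1<\cdots$ with $\sum_{i\ge i_k}\mu(B_i)\le2^{-(n+1)k}$. Put $C_k=\bigcup_{i_k\le i<i_{k+1}}B_i$.

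Each $C_k$ is a union of boxes of some depth $f(k)$, where $f\in V$.

*Step 2: count, in $W$.* Fix an integer $m$ so large that $f(k)\le d(k)$ for all $k\ge m$ and the words $x_1\restriction m,\dots,x_n\restriction m$ are distinct. Put $L=d(0)+\dots+d(m-1)$.

For $k\ge m$, let $E_k$ be the clopen set of all $z\in2^\omega$ such that

$$
[F_z(s_1)]\times\dots\times[F_z(s_n)]\subseteq C_k\tag{2}
$$

for some binary words $s_1,\dots,s_n$ of length $k$ whose restrictions to $m$ are distinct. The sequence $(E_k)_{k\ge m}$ belongs to $W$, because it depends on the $x_i$ only through the integer $m$.

Fix $k\ge m$ and one such tuple $(s_1,\dots,s_n)$, and choose $z$ according to $\mu$. The words $F_z(s_i)$ have length $\ell=d(0)+\dots+d(k)\ge f(k)$. After their first $L$ bits, they consist of the blocks $z_{s_i\restriction j}$ with $1\le i\le n$ and $m\le j\le k$. The nodes $s_i\restriction j$ are all different, so these $n(\ell-L)$ bits are independent and fair. Hence the left side of (2) equals any given box of depth $\ell$ with probability at most $2^{-n(\ell-L)}$.

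The set $C_k$ consists of $2^{n\ell}\mu(C_k)$ boxes of depth $\ell$, so (2) has probability at most $2^{nL}\mu(C_k)$. There are at most $2^{nk}$ tuples, and therefore

$$
\mu(E_k)\le2^{nk}\cdot2^{nL}\cdot2^{-(n+1)k}=2^{nL}\cdot 2^{-k}.\tag{3}
$$

*Step 3: apply Borel–Cantelli.* By (3), the reals lying in infinitely many $E_k$ form a null set coded in $W$. So $r\in E_k$ for only finitely many $k$.

If $k\ge m$ and $(F_r(x_1),\dots,F_r(x_n))\in C_k$, then $r\in E_k$, as witnessed by $s_i=x_i\restriction k$, since the words $F_r(s_i)$ have length at least $f(k)$. Thus $(F_r(x_1),\dots,F_r(x_n))$ lies in $C_k$ for only finitely many $k$. By (1), it is not in $N$. ∎

**Remarks.**

1. The proof never uses that the $x_i$ belong to $W[r]$. So it shows directly that $P$, reinterpreted in any larger model, is still a perfect set of mutually random reals over $V$.

2. Read without models, the same argument proves Mycielski's theorem. Given countably many null relations, add the diagonal to the list, and let $d$ dominate the countably many functions $f$ from Step 1. Only countably many sequences $(E_k)$ arise, one for each relation and each sufficiently large $m$. So $F_z[2^\omega]$ is as required for almost every $z$.

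## 4. Comparison with the earlier proof

Both proofs begin with the standard covering of a null set by a summable sequence of clopen sets ([3, Claim 2.2], and Step 1 above). The proof in [3] also needs the following steps.

- It iterates the dominating function, setting $d_{k+1}=d(d_k)$, and uses the iterates as the levels of the tree.
- It defines an auxiliary ground-model function by recursion and compares it with these iterates to obtain a weighted tail estimate (Claim 2.3).
- It covers the null set by two small sets, built on two interleaved interval partitions, and proves that both are null (Claim 2.4).
- It converts each small set into a set that $r$ must avoid, and proves by a further count that these two sets are null (Claim 2.5).
- It uses a separate null-set calculation, left to the reader, to show that the tree is perfect.

The source of most of this work is that, at stage $k$, a small set forgets the first $d_k$ bits of each coordinate. Forgetting them can multiply the measure by $2^{nd_k}$, a factor that outgrows every function in $V$. The iteration of $d$, the tail estimate and the split into even and odd stages are there to absorb this factor.

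In Step 2 we give up only the first $L$ bits, and $L$ does not depend on $k$. The only factor in (3) that grows with $k$ is the number $2^{nk}$ of tuples. This number does not depend on $d$, so it can be paid for in advance, in $V$, by grouping the cover. The first four steps above are thus replaced by the single estimate (3), and the fifth becomes the special case in which $N$ is the diagonal.
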